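\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ut}{\widetilde u}
\newcommand{\uh}{\widehat u}
\newcommand{\uth}{\widehat{\widetilde u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sr}{\mathsf r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
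\title{Multidimensional Inverse Scattering of the Lattice Equation Q4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an inverse scattering transform for Q4, the elliptic equation at the top of the ABS list and the one member of that list not covered by the existing discrete theory. The initial condition is complex and is prescribed on a staircase in an $N$-dimensional lattice. At one end of the staircase it must approach the elliptic seed solution at an arbitrarily small exponential rate, while at the other end no asymptotic condition is imposed. Periodic backgrounds are also treated. The scattering data form a vector space, depend on the lattice variables through plane-wave factors, and determine the solution by means of a linear Fredholm equation on a torus. We show that the transform is injective, identify its range, and prove that the inverse problem is solvable throughout a box of the lattice precisely when the initial-value problem has a nonsingular solution there.
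\end{abstract}
\maketitle

\section{Introduction}

The inverse scattering transform (IST) replaces a nonlinear initial-value problem by three linear ones: the computation of scattering data, their evolution, and the reconstruction of the solution. Its use for difference operators goes back to Case and Kac \cite{ck} and Flaschka \cite{f}. Among equations that are discrete in every variable, the natural candidates for the method are the multidimensionally consistent equations classified by Adler, Bobenko and Suris (ABS) \cite{abs}.

Butler and Joshi \cite{bj} gave a rigorous IST for the lattice potential KdV equation. Butler \cite{b1} then treated Q3$_\delta$ with complex data on a staircase in an $N$-dimensional lattice, and reached the lower ABS equations by degeneration. In that work the potential decays at both ends of the staircase at an exponential rate dictated by the parameters, the discrete eigenvalues are simple, and the boundary behaviour of the solution away from the staircase is assumed. For real solutions of Q3$_\delta$ the decay was weakened to a first-moment condition in \cite{b2}. These papers exclude Q4, which is named in \cite{b1} as the remaining case. We know of no published IST for it.

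The equation Q4 was found by Adler \cite{a}. In the Jacobi form of Hietarinta \cite{h} it reads
\begin{equation}\label{Q4}
\begin{split}
Q(u,\ut,\uh,\uth;\alpha,\beta):={}&s(\alpha)(u\ut+\uh\uth)-s(\beta)(u\uh+\ut\uth)-s(\alpha-\beta)(u\uth+\ut\uh)\\
&+s(\alpha)s(\beta)s(\alpha-\beta)(1+u\ut\uh\uth)=0 .
\end{split}
\end{equation}
The tilde and hat denote shifts in two lattice directions with parameters $\alpha$ and $\beta$, and $s=\theta_1/\theta_4$ is a quotient of Jacobi theta functions with nome $q=e^{\ii\pi\tau}$. Up to a scaling of its argument, $s$ is $\sqrt k\,\mathrm{sn}$. A Lax pair was given by Nijhoff \cite{n}, seed and one-soliton solutions by Atkinson, Hietarinta and Nijhoff \cite{ahn}, and multi-soliton solutions by Atkinson and Nijhoff \cite{an}. Two features separate Q4 from the lower equations. Its spectral parameter lies on a torus, and its seed solution is itself an elliptic function, with a different modulus.

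In this paper we solve the staircase initial-value problem for \eqref{Q4} by inverse scattering. The main result is Theorem \ref{main}. It gives a bijection between initial conditions and an explicitly described subset of a linear space of scattering data, together with the formula \eqref{sol} for the solution in all $N$ variables. It applies to the seed of \cite{ahn} for complex parameters and almost every phase. The initial condition need only approach the seed at one end of the staircase, at any positive exponential rate. Nothing is assumed about the number, position or multiplicity of discrete eigenvalues, or about the asymptotics of the solution away from the staircase. The same theorem applies to periodic backgrounds, above an explicit decay rate.

Several ingredients are borrowed. Riemann--Hilbert problems on a torus with Pauli-matrix symmetry, and the elliptic Cauchy kernel that we use, belong to the theory of the Landau--Lifshitz equation developed by Sklyanin \cite{s}, Mikhailov \cite{m} and Rodin \cite{r}; see \cite{dip} for a recent account. The argument which turns a Riemann--Hilbert problem into a Lax pair is the dressing method of Zakharov and Shabat \cite{zs}. That decay at one end can suffice was shown for the KdV equation by Rybkin \cite{ry}. The staircase formulation is taken from \cite{b1}.

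Section \ref{sec:ist} develops the transform for any background with the properties listed in Definition \ref{bg}. These are verified for the seed and for periodic solutions in Section \ref{sec:bg}. In Section \ref{sec:refl} we recover the familiar description by a reflection coefficient and norming constants when the data have limits at both ends, and we discuss reflectionless data.

\section{Inverse Scattering Transform for Q4}\label{sec:ist}

Let $\bL=\pi\bZ+\frac{\pi\tau}2\bZ$ and $\bT=\bC/\bL$. We impose \eqref{Q4} on every elementary quadrilateral of $\bZ^N$, with parameters $\alpha_1,\dots,\alpha_N\in\bC$ whose images in $\bT$ are distinct and nonzero. The solution takes values in the projective line. Its points are identified with lines in $\bC^2$, the point $u$ being spanned by $(u,1)^T$, and polynomials in $u$ are read as homogeneous forms.

\subsection{Linear Problem for Q4}

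We have $s(\lambda+\pi)=-s(\lambda)$ and $s(\lambda+\frac{\pi\tau}2)=1/s(\lambda)$. The function $\vartheta=\theta_1\theta_4$ has simple zeros exactly on $\bL$, and
\[
\vartheta(\lambda+\pi)=-\vartheta(\lambda),\qquad \vartheta(\lambda+\tfrac{\pi\tau}2)=-q^{-1/2}e^{-2\ii\lambda}\vartheta(\lambda).
\]
Put $A(\lambda)=s'(\lambda)/s'(0)$, and abbreviate $a=s(\alpha)$, $l=s(\lambda)$, $b=s(\alpha-\lambda)$. The equation $Q(u,\ut,v,\widetilde v;\alpha,\lambda)=0$ states that $\widetilde v$ is the image of $v$ under
\begin{equation}\label{M}
M(u,\ut;\alpha,\lambda)=\begin{pmatrix} lu+b\ut&-a(u\ut+lb)\\ a(1+lb\,u\ut)&-(l\ut+bu)\end{pmatrix}.
\end{equation}
The addition theorem $l^2+b^2-a^2(1+l^2b^2)=-2A(\alpha)lb$ gives
\[
\det M=lb\,h_\alpha(u,\ut),\qquad h_\alpha(u,\ut)=a^2(1+u^2\ut^2)-u^2-\ut^2+2A(\alpha)u\ut .
\]
An edge is called \emph{regular} if $h_\alpha(u,\ut)\neq0$, and a solution is regular if all its edges are. To a regular edge we attach the Lax matrix
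\[
L(u,\ut;\alpha)=h_\alpha(u,\ut)^{-1/2}\,\theta_4(\lambda)\theta_4(\alpha-\lambda)\,M(u,\ut;\alpha,\lambda).
\]
It is entire in $\lambda$ and is defined up to a sign, which will play no role. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, inspection of \eqref{M} shows that
\begin{gather}
L(\lambda+\pi)=-\sigma_3L(\lambda)\sigma_3,\qquad L(\lambda+\tfrac{\pi\tau}2)=-q^{-1/2}e^{\ii(\alpha-2\lambda)}\sigma_1L(\lambda)\sigma_1,\label{L1}\\
\det L=\vartheta(\lambda)\vartheta(\alpha-\lambda),\label{L2}\\
\ker L(0)=u,\quad \im L(0)=\ut,\qquad \ker L(\alpha)=\ut,\quad \im L(\alpha)=u.\label{L3}
\end{gather}
Reversing the edge replaces $L$ by $\pm\adj L$, where $\adj$ is the adjugate.

A matrix function on a subset of $\bT$ will always mean an \emph{equivariant} function on its preimage in $\bC$, that is, one with
\[
F(\lambda+\pi)=\sigma_3F(\lambda)\sigma_3,\qquad F(\lambda+\tfrac{\pi\tau}2)=\sigma_1F(\lambda)\sigma_1 .
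\]
If $F$ is equivariant and $L,L'$ satisfy \eqref{L1} with the same $\alpha$, then $LFL'^{-1}$ is equivariant.

\begin{lemma}\label{rigid}
{\rm(a)} An entire equivariant function is a constant multiple of the identity.

{\rm(b)} If $\alpha\notin\bL$, an entire function $X$ satisfying \eqref{L1} and \eqref{L2} equals $\pm L(u,\ut;\alpha)$, where $u=\ker X(0)$ and $\ut=\im X(0)$ form a regular edge.
\end{lemma}
\begin{proof}
In (a) the function is bounded, hence constant, and it commutes with $\sigma_1$ and $\sigma_3$.

For (b), we first show that an entire solution $X$ of \eqref{L1} with $X(0)=0$ vanishes identically. The quotient $X/\vartheta$ is entire, and each of its components $y$ in the basis $I,\sigma_1,\sigma_2,\sigma_3$ obeys $y(\lambda+\pi)=\pm y(\lambda)$ and $y(\lambda+\frac{\pi\tau}2)=\pm e^{\ii\alpha}y(\lambda)$. A nonzero coefficient of $e^{\ii n\lambda}$ in the Fourier series of $y$ would force $e^{\ii(n\pi\tau/2-\alpha)}=\pm1$, that is $\alpha\in\bL$.

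Consequently, under \eqref{L2}, $X(0)$ has rank one and is a multiple of $M(u,\ut;\alpha,0)=a(\ut,1)^T(1,-u)$. Applying the first step to a difference, we find that $X$ is a constant multiple of $\theta_4(\lambda)\theta_4(\alpha-\lambda)M$. Comparing determinants gives $h_\alpha(u,\ut)\ne0$ and fixes the constant up to sign.
\end{proof}

\begin{lemma}\label{hecke}
Let $L$, $L'$ and $\chi$ be holomorphic near $\lambda_0$, let $\det L=\det L'$ have a simple zero there, and let $\det\chi=1$. If $\chi(\lambda_0)$ maps $\ker L'(\lambda_0)$ to $\ker L(\lambda_0)$, then $L\chi L'^{-1}$ is holomorphic at $\lambda_0$ and maps $\im L'(\lambda_0)$ to $\im L(\lambda_0)$. Likewise, if $\chi(\lambda_0)$ maps the image to the image, then $L^{-1}\chi L'$ is holomorphic and maps the kernel to the kernel.
\end{lemma}
\begin{proof}
The residue of $L\chi L'^{-1}$ is proportional to $L\chi\adj L'$ at $\lambda_0$, and this vanishes since $\im\adj L'=\ker L'$ there. The claim on images follows from $(L\chi L'^{-1})L'=L\chi$. The second statement is the first one applied to the adjugates.
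\end{proof}

The next lemma is the Lax representation of \cite{n} in our normalisation.

\begin{lemma}\label{zc}
On a quadrilateral with regular edges, \eqref{Q4} holds if and only if
\[
L(\ut,\uth;\beta)L(u,\ut;\alpha)=\pm L(\uh,\uth;\alpha)L(u,\uh;\beta).
\]
\end{lemma}
\begin{proof}
Write $L=L(u,\ut;\alpha)$, $B=L(u,\uh;\beta)$ and $B'=L(\ut,\uth;\beta)$. Equation \eqref{Q4} says that the invertible matrix $L(\beta)$ maps $\uh=\ker B(\beta)$ to $\uth=\ker B'(\beta)$. This follows from the displayed identity on comparing kernels at $\lambda=\beta$.

Conversely, if \eqref{Q4} holds then $X=B'LB^{-1}$ has no pole at $\beta$. It has none at $0$, because $B'(0)L(0)=0$. Both $XB=B'L$ and $(\adj B')X=L\adj B$ vanish at $0$, so $\ker X(0)=\uh$ and $\im X(0)=\uth$. Now apply Lemma \ref{rigid}(b).
\end{proof}

For a regular solution, let $L_j(x)$ be the Lax matrix of the edge from $x$ to $x+e_j$. Let $T(y,x)$ be the ordered product of Lax matrices along a path from $x$ to $y$, with inverses for backward steps. By Lemma \ref{zc} it is independent of the path up to sign.

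\subsection{Initial Staircase}

Let $\Gamma=\{x(i):i\in\bZ\}$ be a path with $x(0)=0$ and $x(i+1)-x(i)\in\{e_1,\dots,e_N\}$. We assume that $x(i+p)=x(i)+P$ for some $p$, where $P=(P_1,\dots,P_N)$ and every $P_j\geq1$. Directions not used by the staircase are added in Subsection \ref{transverse}. An initial condition is a sequence $u_i=u_{x(i)}$. We write $L_i$ for the Lax matrix of the $i$th edge, and $T_{i,m}=L_{i-1}\cdots L_m$ for $m\leq i$.

\begin{definition}
An initial condition is \emph{nondegenerate} if its edges are regular and $T_{i,m}(\alpha_j)\neq0$ for all $m<i$ and all $j$.
\end{definition}

The second requirement amounts to one algebraic inequality for each pair of successive steps in the same direction. If the two steps are adjacent, then by \eqref{L3} it reads $u_{x-e_j}\neq u_{x+e_j}$.

\subsection{Boundary Conditions}

Quantities belonging to a fixed regular solution $u^\circ$ on $\bZ^N$ carry the superscript $\circ$. A complex seed may pass arbitrarily close to singular edges, so our estimates must tolerate subexponential losses. For quantities depending on $m\le i\le0$ and on $\lambda$ in an open set, we write $F\lesssim G$ if, for each $\varepsilon>0$ and each compact set of $\lambda$, there is a constant $c$ with $F\le c\,e^{\varepsilon|m|}G$. When only one index occurs it plays the role of $m$.

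\begin{definition}\label{bg}
The solution $u^\circ$ is a \emph{background with threshold} $\kappa\ge0$ if there are an open set $\Omega\subset\bT\setminus\{0\}$ containing every $\alpha_j$, and holomorphic rank-one projections $\Pi_x$ on $\Omega$, with the following properties.
\begin{enumerate}
\item[(B1)] $L^\circ_j(x)\Pi_x=\Pi_{x+e_j}L_j^\circ(x)$, and this product is nonzero at $\alpha_j$.
\item[(B2)] The biquadratic of the $m$th edge of $\Gamma$, evaluated on unit vectors, satisfies $1\lesssim|h(u^\circ_m,u^\circ_{m+1})|$.
\item[(B3)] Put $\Pi_i=\Pi_{x(i)}$ and $S_{m,i}=(T^\circ_{i,m})^{-1}\Pi_i$, which by (B1) is holomorphic on $\Omega$. Then $\|T^\circ_{i,m}\|\,\|S_{m,i}\|\lesssim1$ on $\Omega$, and for each compact subset of $\Omega$ there is $\gamma>\kappa$ such that on this subset
\[
\|T^\circ_{i,m}(I-\Pi_m)\|\,\|S_{m,i}\|\lesssim e^{-\gamma(i-m)} .
\]
\item[(B4)] For each $\kappa'>\kappa$ the set $\Sigma=\bT\setminus\Omega$ has an open neighbourhood $U$, containing no $\alpha_j$, such that
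\[
\|T^\circ_{i,m}\|\,\|(T^\circ_{i,m})^{-1}\|\lesssim e^{\kappa'(i-m)}\quad\text{on }U\setminus\{0\}.
\]
\end{enumerate}
\end{definition}

For the seed we shall find $\kappa=0$. The set $\Sigma$ then plays the part of the continuous spectrum, and $\Pi_x$ selects the growing plane wave. We fix a background for the rest of this section.

\begin{definition}
An initial condition is \emph{admissible} if it is nondegenerate and, for some $\kappa_1>\kappa$, the chordal distance between $u_i$ and $u_i^\circ$ is $O(e^{-\kappa_1|i|})$ as $i\to-\infty$.
\end{definition}

\subsection{Jost Solutions}

Let the initial condition be admissible. By (B2), with a suitable choice of signs,
\begin{equation}\label{est}
\|L^\circ_m\|\lesssim1,\qquad\|L_m-L^\circ_m\|\lesssim e^{-\kappa_1|m|},
\end{equation}
and $\|(L_m^\circ)^{-1}\|\lesssim1$ away from $0$ and the $\alpha_j$. Taking $i=m$ in (B3) gives $\|\Pi_m\|\lesssim1$. Hence $\|S_{m,m+1}\|\lesssim1$ away from the $\alpha_j$, and by the maximum principle on all of $\Omega$.

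\begin{proposition}\label{jost}
{\rm(a)} The limit $J_i=\lim_{m\to-\infty}T_{i,m}S_{m,i}$ exists locally uniformly on $\Omega$. It vanishes nowhere, and $J_i=J_i\Pi_i$, $L_iJ_i=J_{i+1}L_i^\circ$.

{\rm(b)} Let $\kappa<\kappa'<\kappa_1$ and let $U$ be as in {\rm(B4)}. The limit $Z_i=\lim_{m\to-\infty}T_{i,m}(T^\circ_{i,m})^{-1}$ exists locally uniformly on $U\setminus\{0\}$ and extends holomorphically to $U$. It satisfies
\[
\det Z_i=1,\qquad L_iZ_i=Z_{i+1}L_i^\circ,\qquad Z_i(0)u_i^\circ=u_i,\qquad Z_i\Pi_i=J_i\ \text{ on }U\cap\Omega .
\]
\end{proposition}
\begin{proof}
It is enough to prove convergence for $i\le0$, since later sites involve finitely many further factors.

(a) The matrices $J_i^{(m)}=T_{i,m}S_{m,i}$ satisfy the summation equation
\[
J_i^{(m)}=\Pi_i+\sum_{n=m}^{i-1}T^\circ_{i,n+1}(L_n-L_n^\circ)\,J_n^{(m)}\,S_{n,n+1}S_{n+1,i}.
\]
By (B3) and \eqref{est}, on a compact set the $n$th term has norm at most $c\,e^{-\kappa_1|n|/2}\|J_n^{(m)}\|$. The Neumann series therefore converges uniformly in $m$. It follows that the limit exists and that $J_i-\Pi_i\to0$ as $i\to-\infty$. The two identities follow from the definition.

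For given $\lambda$ we thus have $J_n(\lambda)\ne0$ for all sufficiently negative $n$, and $J_i=T_{i,n}J_nS_{n,i}$. If $\lambda$ is not one of the $\alpha_j$, then $T_{i,n}$ is invertible and $J_i(\lambda)\neq0$. If $\lambda=\alpha_j$, choose $m<n$ with a step in direction $j$ between $m$ and $n$. Then $T_{n,m}(\alpha_j)$ has rank one, so
\begin{equation}\label{imJ}
\im J_n(\alpha_j)=\im T_{n,m}(\alpha_j).
\end{equation}
Nondegeneracy gives $T_{i,n}T_{n,m}\ne0$ at $\alpha_j$, and hence $J_i(\alpha_j)\neq0$.

(b) For $Z_i^{(m)}=T_{i,m}(T^\circ_{i,m})^{-1}$ we have
\[
Z_i^{(m)}=Z_i^{(m+1)}\Bigl(I+T^\circ_{i,m+1}\bigl(L_m(L^\circ_m)^{-1}-I\bigr)(T^\circ_{i,m+1})^{-1}\Bigr).
\]
The last factor differs from $I$ by a matrix of norm $\lesssim e^{-(\kappa_1-\kappa')|m|}$, so the product converges.

To treat $\lambda=0$, choose constant matrices $G_m=I+O(e^{-\kappa_1|m|})$ of determinant one with $G_mu_m^\circ=u_m$. By \eqref{L3} and repeated use of Lemma \ref{hecke}, the function $T_{i,m}G_m(T^\circ_{i,m})^{-1}$ is holomorphic near $0$, where it maps $u^\circ_i$ to $u_i$. By (B4) it converges to $Z_i$ uniformly on each small circle about $0$, and so it also converges inside the circle. The remaining identities are immediate.
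\end{proof}

\subsection{Forward Scattering Problem}

Let $\cN_x$ be the holomorphic line bundle on $\Omega$ formed by the matrices $B$ with $B=\Pi_xB(I-\Pi_x)$. The product of two such matrices is zero, and $B\Pi_x=0$.

\begin{lemma}\label{Y}
For each $i$ there is a holomorphic function $Y_i$ on $\Omega$ with $\det Y_i=1$ and $Y_i\Pi_i=J_i$. It is unique up to $Y_i\mapsto Y_i(I+B)$, where $B$ is a section of $\cN_{x(i)}$ on $\Omega$. Moreover $L_i^{-1}Y_{i+1}L_i^\circ$ is a possible choice of $Y_i$.
\end{lemma}
\begin{proof}
Local solutions exist because $J_i$ does not vanish. If $Y$ and $Y'$ are two of them, then $Y^{-1}Y'$ has determinant one and fixes $\im\Pi_i$ pointwise, so it equals $I+B$ with $B$ in $\cN_{x(i)}$. The obstruction to a global solution thus lies in $H^1(\Omega,\cN_{x(i)})$. This group is zero, as it is for every holomorphic line bundle on a noncompact Riemann surface \cite[Theorems 26.1 and 30.3]{fo}.

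For the last statement only holomorphy at $\alpha_j$ needs proof, where $j$ is the direction of the $i$th edge. At this point $\im L_i^\circ=\im\Pi_{i+1}$ by (B1), and $\im L_i=\im J_{i+1}$ because $J_{i+1}=L_iJ_iS_{i,i+1}\neq0$. So Lemma \ref{hecke} applies.
\end{proof}

Both $Z_i$ and $Y_i$ have determinant one, and they agree on $\im\Pi_i$. Therefore
\begin{equation}\label{R}
Y_i=Z_i(I+R_i)\quad\text{on }U\cap\Omega ,
\end{equation}
where $R_i$ is a section of $\cN_{x(i)}$. It is defined outside the compact subset $\bT\setminus U$ of $\Omega$, and is determined up to a section which extends to all of $\Omega$.

\begin{definition}
Let $\cS_x$ be the vector space of holomorphic sections of $\cN_x$, each defined outside some compact subset of $\Omega$. Two sections are identified if, outside a compact set, their difference agrees with a section on $\Omega$. The class $[R_i]\in\cS_{x(i)}$ is the \emph{reflection coefficient} at $x(i)$.
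\end{definition}

A pole of $R_i$ in $\Omega$ contributes to this class. Discrete eigenvalues and norming constants are therefore already contained in it, as we make explicit in Section \ref{sec:refl}.

\subsection{Multidimensional Dependence of the Scattering Data}

By (B1), the map $B\mapsto L^\circ_j(x)^{-1}BL^\circ_j(x)$ takes holomorphic sections of $\cN_{x+e_j}$ to holomorphic sections of $\cN_x$. In local frames it is multiplication by a function with a simple zero at $\alpha_j$ and no other zero in $\Omega$. It thus induces a linear map $\cS_{x+e_j}\to\cS_x$.

\begin{definition}
\emph{Scattering data} are families $\sr=(\sr_x)_{x\in\bZ^N}$, with $\sr_x\in\cS_x$, which satisfy the linear equations
\begin{equation}\label{evol}
\sr_x=L_j^\circ(x)^{-1}\,\sr_{x+e_j}\,L_j^\circ(x),\qquad j=1,\dots,N.
\end{equation}
\end{definition}

\begin{proposition}\label{ext}
The reflection coefficients of an admissible initial condition extend uniquely to scattering data. If $x\le x(n)$ componentwise, then $\sr_x$ is represented by
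\begin{equation}\label{Rx}
R_x=T^\circ(x,x(n))\,R_n\,T^\circ(x,x(n))^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
Take $Y_i=L_i^{-1}Y_{i+1}L^\circ_i$. Since $Z_i$ obeys the same relation, \eqref{R} gives $R_i=(L_i^\circ)^{-1}R_{i+1}L_i^\circ$. By Lemma \ref{zc} the class of \eqref{Rx} is then independent of $n$ and satisfies \eqref{evol}. Every $x$ lies below some $x(n)$, and \eqref{evol} forces \eqref{Rx}.
\end{proof}

Only the background enters \eqref{Rx}. For the seed this formula reduces to multiplication by the scalar plane-wave factors in \eqref{pw} below.

\subsection{Inverse Problem}

Let $\sr$ be arbitrary scattering data, and let $R_x$ represent $\sr_x$ outside a compact set $K\subset\Omega$. The \emph{Riemann--Hilbert problem at $x$} asks for holomorphic equivariant functions $\chi^+_x$ on $\Omega$ and $\chi^-_x$ on $\bT\setminus K$ such that
\begin{equation}\label{rh}
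\chi_x^+=\chi_x^-(I+R_x)\quad\text{on }\Omega\setminus K .
\end{equation}
Enlarging $K$ has no effect, since $\chi^-_x$ can be continued by \eqref{rh}. A change of representative alters only $\chi^+_x$.

The determinants of $\chi_x^\pm$ combine to a holomorphic function on $\bT$, which is constant. We call the site $x$ \emph{solvable} if there is a solution with nonzero determinant. By Lemma \ref{rigid}(a), every solution is then a constant multiple of this one. At a solvable site we put
\begin{equation}\label{ux}
u_x=\chi^-_x(0)\,u_x^\circ .
\end{equation}

We next convert \eqref{rh} into an integral equation. Let $\wp$ and $\zeta$ be the Weierstrass functions of $\bL$. Let $w_1,w_2,w_3$ be the three odd functions $w_k(z)=\sqrt{\wp(z)-\wp_k}=z^{-1}+O(z)$, where $\wp_k$ are the values of $\wp$ at the half-periods. We label them so that $w_k\sigma_k$ is equivariant. Define
\[
\cC(\lambda,\mu)[B]=\tfrac12\bigl(\zeta(\lambda-\mu)+\zeta(\mu)-\zeta(\lambda)\bigr)(\tr B)I+\tfrac12\sum_{k=1}^3w_k(\lambda-\mu)\tr(\sigma_kB)\,\sigma_k .
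\]
This kernel is equivariant in $\lambda$ and has principal part $B/(\lambda-\mu)$ on the diagonal. Choose an open set $D\supset K$ with $\overline D\subset\Omega$ and with smooth, positively oriented boundary $C$.

\begin{proposition}\label{ie}
Solutions of \eqref{rh} with $\tr\chi^-_x(0)=2c$ correspond bijectively, through $\Phi=\chi_x^\pm\Pi_x$, to continuous solutions on $C$ of the Fredholm equation
\begin{equation}\label{fred}
\Phi(\lambda)=c\,\Pi_x(\lambda)-\frac1{2\pi\ii}\oint_C\cC(\lambda,\mu)\bigl[\Phi(\mu)R_x(\mu)\bigr]\,\Pi_x(\lambda)\,d\mu
\end{equation}
for which $\oint_C\tr(\Phi R_x)\,d\mu=0$. If $c\neq0$, this last condition holds automatically. Inside and outside $D$ respectively,
\begin{equation}\label{cauchy}
\chi_x^\pm(\lambda)=cI-\frac1{2\pi\ii}\oint_C\cC(\lambda,\mu)\bigl[\Phi(\mu)R_x(\mu)\bigr]\,d\mu .
\end{equation}
\end{proposition}
\begin{proof}
Since $R_x(\mu)\Pi_x(\mu)=0$, the kernel of \eqref{fred} is holomorphic across $\lambda=\mu$. The integral operator is therefore compact, and its continuous solutions are holomorphic near $C$.

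For $\Phi$ holomorphic near $C$, the right side of \eqref{cauchy} has jump $\Phi R_x$ across $C$. Its only other singularity is a term $\varrho I/\lambda$ at the origin, where $\varrho=\frac1{4\pi\ii}\oint_C\tr(\Phi R_x)\,d\mu$. The remaining part has trace $2c$ at $\lambda=0$.

Suppose that $\chi^\pm_x$ solves \eqref{rh}. Then $\chi_x^+\Pi_x=\chi_x^-\Pi_x=\Phi$, and $\chi_x^+-\chi_x^-=\Phi R_x$. The difference of the two sides of \eqref{cauchy} is holomorphic on $\bT$, apart from a possible simple pole with scalar residue. Its trace is an elliptic function with at most one simple pole, so $\varrho=0$. By Lemma \ref{rigid}(a) the difference is a scalar constant, and its trace at $0$ shows that it is zero. Multiplying \eqref{cauchy} by $\Pi_x$ gives \eqref{fred}.

Conversely, let $\Phi$ solve \eqref{fred} and define $\chi^\pm_x$ by \eqref{cauchy}. Then $\chi_x^\pm\Pi_x=\Phi$ near $C$, so $\chi_x^+=\chi_x^-(I+R_x)$ there. This relation continues $\chi_x^+$ to $\Omega$ and $\chi_x^-$ to $\bT\setminus K$. We obtain a solution of \eqref{rh} exactly when $\varrho=0$. In any case the determinant is an elliptic function whose only possible pole is at $0$, with residue $2c\varrho$. Hence $c\varrho=0$.
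\end{proof}

Setting $\lambda=0$ in \eqref{cauchy}, we can write \eqref{ux} as the M\"obius transformation
\begin{equation}\label{sol}
u_x=\Bigl(cI+\frac1{4\pi\ii}\sum_{k=1}^3\sigma_k\oint_Cw_k(\mu)\tr\bigl(\sigma_k\Phi(\mu)R_x(\mu)\bigr)\,d\mu\Bigr)u_x^\circ .
\end{equation}

\begin{proposition}\label{inv}
Let $\sr$ be any scattering data, and define $u$ at the solvable sites by \eqref{ux}.

{\rm(a)} Every edge with solvable endpoints is regular, and \eqref{Q4} holds on every quadrilateral with solvable vertices.

{\rm(b)} The site $x(i)$ is solvable for all sufficiently negative $i$, and $u_i$ approaches $u_i^\circ$ at an exponential rate greater than $\kappa$.

{\rm(c)} If every site of $\Gamma$ is solvable, then $(u_i)$ is an admissible initial condition, and its scattering data are $\sr$.
\end{proposition}
\begin{proof}
Normalise $\det\chi^\pm_x=1$.

(a) Choose representatives with $L^\circ_j(x)R_x=R_{x+e_j}L_j^\circ(x)$. The two functions $\chi^\pm_{x+e_j}L_j^\circ(x)(\chi_x^\pm)^{-1}$ then agree on $\Omega\setminus K$. They define an entire function satisfying \eqref{L1} and \eqref{L2}, whose kernel and image at $0$ are $u_x$ and $u_{x+e_j}$. By Lemma \ref{rigid}(b) the edge is regular, and
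\begin{equation}\label{dress}
\chi^\pm_{x+e_j}L_j^\circ(x)=\pm L_j(x)\chi^\pm_x ,
\end{equation}
with a sign on the right that is common to $\chi^+$ and $\chi^-$. The identity of Lemma \ref{zc} passes from $u^\circ$ to $u$, which proves \eqref{Q4}.

(b) Fix $n\ge0$ and a representative $R_n$ at $x(n)$, and transport it to the sites $x(i)$, $i\le n$, by \eqref{Rx}. For $i\le0$,
\[
R_i=S_{i,0}\,R_0\,T^\circ_{0,i}(I-\Pi_i).
\]
By (B3) we have $\|R_i\|\lesssim e^{-\gamma|i|}$ and $\|\Pi_i\|\lesssim1$ near $C$, for some $\gamma>\kappa$. Near the diagonal write $R_i(\mu)\Pi_i(\lambda)=R_i(\mu)(\Pi_i(\lambda)-\Pi_i(\mu))$ and use Cauchy's estimate. This shows that the operator in \eqref{fred} has norm $\lesssim e^{-\gamma|i|}$. For large $|i|$ the equation with $c=1$ is therefore solved by its Neumann series. Let $\kappa<\gamma'<\gamma$. From \eqref{cauchy} we obtain
\begin{equation}\label{small}
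\chi^-_{x(i)}=I+O(e^{-\gamma'|i|})
\end{equation}
locally uniformly outside $\overline D$. Thus $x(i)$ is solvable, and \eqref{small} persists when the determinant is normalised. Now put $\lambda=0$.

(c) By \eqref{dress}, $T_{i,m}=\pm\chi^+_{x(i)}T^\circ_{i,m}(\chi^+_{x(m)})^{-1}$, which is nonzero at each $\alpha_j$ by (B1). Together with (a) and (b), this shows that $(u_i)$ is admissible with $\kappa_1=\gamma'$. Take $\kappa<\kappa'<\gamma'$ and the corresponding set $U$. Again by \eqref{dress},
\[
\chi^-_{x(n)}=\pm Z_n^{(m)}\Bigl(I+T^\circ_{n,m}\bigl(\chi^-_{x(m)}-I\bigr)(T^\circ_{n,m})^{-1}\Bigr).
\]
Let $m\to-\infty$ along a subsequence on which the sign is constant. By (B4) and \eqref{small} we get $\chi^-_{x(n)}=\pm Z_n$ on $U\setminus\overline D$. Hence $\chi^+_{x(n)}\Pi_n=\chi^-_{x(n)}\Pi_n=\pm J_n$ on $(U\setminus\overline D)\cap\Omega$.

This open set meets every component of $\Omega$, because each component has a boundary point in $\Sigma$. The identity $\chi^+_{x(n)}\Pi_n=\pm J_n$ therefore holds on all of $\Omega$. So $\pm\chi^+_{x(n)}$ is a possible choice of $Y_n$, and \eqref{rh} becomes \eqref{R}. The reflection coefficient at $x(n)$ is thus $\sr_{x(n)}$ for every $n\ge0$, and Proposition \ref{ext} completes the proof.
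\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $u^\circ$ be a background, for example the elliptic seed of Proposition \ref{seed}.
\begin{enumerate}
\item[(i)] The forward scattering map is a bijection from the admissible initial conditions onto the scattering data for which every site of $\Gamma$ is solvable. Its inverse is given by \eqref{fred} and \eqref{sol}.
\item[(ii)] Let $(u_i)$ be admissible and let $m<n$. The values $u_m,\dots,u_n$ extend to a regular solution of Q4 on the box $\{x:x(m)\le x\le x(n)\}$ if and only if every site of the box is solvable. The extension is then unique and is given by \eqref{sol}. In particular, the initial-value problem has a regular solution on $\bZ^N$ if and only if all sites are solvable, and this solution is \eqref{sol}.
\item[(iii)] For any scattering data $\sr$, and all $z\in\bC$ outside a countable set, $z\sr$ is the scattering data of a regular solution on the whole of $\bZ^N$ with admissible initial condition.
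\end{enumerate}
\end{theorem}
\begin{proof}
(i) For an admissible initial condition, \eqref{R} says that $(Y_i,Z_i)$ solves the Riemann--Hilbert problem at $x(i)$ with determinant one. Also $u_i=Z_i(0)u_i^\circ$ by Proposition \ref{jost}. So the sites of $\Gamma$ are solvable and \eqref{ux} returns the initial condition. Surjectivity is Proposition \ref{inv}(c).

(ii) If all sites of the box are solvable, then (i) and Proposition \ref{inv}(a) provide the extension. Conversely, let $u$ be any regular extension. Put $y=x(n)$, and for $x$ in the box define
\[
\chi_x^-=T(x,y)\,Z_n\,T^\circ(x,y)^{-1},\qquad\chi^+_x=T(x,y)\,Y_n\,T^\circ(x,y)^{-1}.
\]
These functions have determinant one and satisfy \eqref{rh} with the representative \eqref{Rx}. It remains to show that they have no poles.

On $U$ the only possible pole of $\chi^-_x$ is at $0$. Lemma \ref{hecke} and \eqref{L3}, applied along a path from $y$ to $x$, exclude it and give $\chi^-_x(0)u_x^\circ=u_x$.

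On $\Omega$ the possible poles of $\chi^+_x$ are the $\alpha_j$. By Lemma \ref{Y} there are none when $x=x(i)$ with $m\le i\le n$. For general $x$ and given $j$, choose $i$ in this range such that $x(i)$ and $x$ have the same $j$th coordinate. Then
\[
\chi^+_x=\pm T(x,x(i))\,\chi^+_{x(i)}\,T^\circ(x,x(i))^{-1}.
\]
The transfer matrices can be computed along a path in the box with no step in direction $j$, so they are holomorphic and invertible at $\alpha_j$. Hence $\chi_x^+$ is holomorphic there. Thus $x$ is solvable and $u_x$ is given by \eqref{ux}, which also proves uniqueness. The last assertion follows because the boxes exhaust $\bZ^N$.

(iii) Fix $x$ and take $c=1$. For the data $z\sr$, the operator in \eqref{fred} is $z$ times a fixed compact operator. By the analytic Fredholm theorem the solution is meromorphic in $z\in\bC$. By Proposition \ref{ie} it yields a solution of \eqref{rh}, whose determinant is meromorphic in $z$ and equals $1$ at $z=0$. So $x$ is solvable for $z$ outside a discrete set. Take the union of these sets over $x$, and apply (i) and (ii).
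\end{proof}

The procedure is therefore as follows. From the values on $\Gamma$ one computes the Jost solutions of Proposition \ref{jost} and the reflection coefficient \eqref{R}. This is carried to any site by \eqref{Rx}. One then solves the linear equation \eqref{fred} and evaluates \eqref{sol}. If the solution has singularities, then by Proposition \ref{inv}(a) the same formula still satisfies Q4 on every quadrilateral that avoids the unsolvable sites.

\subsection{Directions Transverse to the Staircase}\label{transverse}

As in \cite{b1}, the lattice may have further directions in which $\Gamma$ takes no steps. Suppose that $u^\circ$ extends to a regular solution on $\bZ^{N'}$, $N'>N$, with parameters that are still distinct and nonzero in $\bT$. Suppose also that the projections extend so that (B1) holds, the nonvanishing being required only when $\alpha_j\in\Omega$.

\begin{proposition}\label{trans}
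Any scattering data on $\bZ^N$ extend to $\bZ^{N'}$. For each extension, \eqref{sol} solves Q4 on all quadrilaterals of $\bZ^{N'}$ with solvable vertices. Along every translate of $\Gamma$ on which {\rm(B2)} and {\rm(B3)} hold, this solution exists for all sufficiently negative $i$ and approaches $u^\circ$ exponentially.
\end{proposition}
\begin{proof}
For $n\geq0$ transport a representative of $\sr_{x(n)}$ to the origin, and call the result $R^{(n)}$. It may be changed by any section on $\Omega$ which vanishes to order $x_j(n)$ at $\alpha_j$ for each $j\le N$. By \eqref{evol}, the difference $R^{(n+1)}-R^{(n)}$ is such a section.

The bundle $\cN_0$ is trivial, and holomorphic functions on $\Omega$ interpolate any finite set of Taylor coefficients. We can therefore adjust $R^{(1)},R^{(2)},\dots$ in turn, so that $R^{(n+1)}-R^{(n)}$ also vanishes to order $n$ at each new parameter lying in $\Omega$. For $x\in\bZ^{N'}$ the class of $T^\circ(x,0)R^{(n)}T^\circ(x,0)^{-1}$ is then independent of $n$ for large $n$. These classes form the required extension. The proofs of Proposition \ref{inv}(a) and (b) apply without change.
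\end{proof}

\section{Background Solutions}\label{sec:bg}

\subsection{The Elliptic Seed}

We first recall the result of \cite[Sections 3 and 4]{ahn}. One has $A^2=1-\omega s^2+s^4$, where $\omega=\omega(\tau)$ takes every complex value other than $\pm2$. Fix $t$ with $t\notin\bL$ and $t-\alpha_j\notin\bL$ for all $j$, such that $2(1-A(t))/s(t)^2\ne\pm2$. Choose $\tau_*$ so that $\omega(\tau_*)$ equals this number, and mark functions of modulus $\tau_*$ with an asterisk. For $\lambda\notin\bL\cup(t+\bL)$ the equations
\begin{equation}\label{def*}
s_*(\lambda_*)^2=s(\lambda)s(\lambda-t),\qquad A_*(\lambda_*)=\frac{s(\lambda)-s(\lambda-t)}{s(t)}
\end{equation}
determine a locally holomorphic function $\lambda_*$, up to sign and periods of $s_*$. For any such choices and all $\xi$,
\begin{equation}\label{ahn}
Q\bigl(s_*(\xi),s_*(\xi+\alpha_*),s_*(\xi+\lambda_*),s_*(\xi+\alpha_*+\lambda_*);\alpha,\lambda\bigr)=0 .
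\end{equation}
In particular Q4 has the seed solution
\begin{equation}\label{seedsol}
u^\circ_x=s_*(\xi_x),\qquad\xi_x=\xi_0+\sum_jx_j\alpha_{j*}.
\end{equation}

Put $V=(\theta_{1*},\theta_{4*})^T$ and $\eta=\theta_{2*}\theta_{3*}$. The vector $V(\xi)$ never vanishes and represents $s_*(\xi)$. We use the standard formulae
\begin{gather}
V(\xi+\pi)=-\sigma_3V(\xi),\qquad V(\xi+\tfrac{\pi\tau_*}2)=\ii q_*^{-1/4}e^{-\ii\xi}\sigma_1V(\xi),\label{V}\\
\det\bigl(V(\xi+\lambda_*),V(\xi-\lambda_*)\bigr)=2\vartheta_*(\lambda_*)\,\eta(\xi)/\eta(0).\label{detV}
\end{gather}
By \eqref{V}, $\|V(\xi)\|$ lies between two positive multiples of $\exp\bigl((\Im\xi)^2/(\pi\Im\tau_*)\bigr)$. The following lemma is a theta-function form of the plane-wave factor found in \cite{ahn}.

\begin{lemma}\label{floq}
With $M$ regarded as a bilinear form in its first two arguments,
\[
M\bigl(V(\xi),V(\xi+\alpha_*);\alpha,\lambda\bigr)V(\xi+\lambda_*)=c_\alpha(\lambda_*)\,\eta(\xi)\,V(\xi+\alpha_*+\lambda_*),
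\]
where $c_\alpha$ is independent of $\xi$, and
\begin{equation}\label{rho}
\rho_\alpha:=\frac{c_\alpha(-\lambda_*)}{c_\alpha(\lambda_*)}=\frac{s(\lambda)s_*(\alpha_*)+s(\alpha)s_*(\lambda_*)}{s(\lambda)s_*(\alpha_*)-s(\alpha)s_*(\lambda_*)}\cdot\frac{\theta_{4*}(\alpha_*+\lambda_*)}{\theta_{4*}(\alpha_*-\lambda_*)} .
\end{equation}
Moreover $h_\alpha(V(\xi),V(\xi+\alpha_*))$ is a nonzero constant multiple of $\eta(\xi)\eta(\xi+\alpha_*)$.
\end{lemma}
\begin{proof}
By \eqref{ahn} the left side equals $d(\xi)V(\xi+\alpha_*+\lambda_*)$ for some entire function $d$. Applying $\sigma_k$, $k=1,3$, to both arguments of $M$ replaces $M$ by $-\sigma_kM\sigma_k$. Hence \eqref{V} gives
\[
d(\xi+\pi)=-d(\xi),\qquad d(\xi+\tfrac{\pi\tau_*}2)=q_*^{-1/2}e^{-2\ii\xi}d(\xi).
\]
The function $\eta$ has the same multipliers and one simple zero in each cell, so $d/\eta$ is constant. The second component of the identity at $\xi=0$ gives
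\[
c_\alpha(\lambda_*)=\frac{\theta_{4*}(0)\theta_{4*}(\alpha_*)\theta_{4*}(\lambda_*)}{\eta(0)\,\theta_{4*}(\alpha_*+\lambda_*)}\bigl(s(\alpha)s_*(\lambda_*)-s(\lambda)s_*(\alpha_*)\bigr),
\]
and \eqref{rho} follows. Since $s(\lambda-t)/s(\lambda)$ is not constant, \eqref{def*} shows that $c_\alpha(\pm\lambda_*)\neq0$ for generic $\lambda$. The last statement follows on combining the identities for $\pm\lambda_*$, taking determinants and using \eqref{detV}.
\end{proof}

\begin{proposition}\label{seed}
Let $E$ be the zero set of $\eta$. Suppose that $\xi_x\notin E$ for all $x$, and that $1\lesssim\dist(\xi_{x(m)},E)$. Then \eqref{seedsol} is a background with threshold $\kappa=0$. For almost every $\xi_0\in\bC$ these conditions hold, on $\Gamma$ and on all its translates.
\end{proposition}
\begin{proof}
The set $E$ is a translated lattice. The phases $\xi_0$ in one cell for which $\dist(\xi_{x(m)},E)<1/|m|$ form a set of area $O(m^{-2})$, so the last statement follows from the Borel--Cantelli lemma. Regularity of $u^\circ$ and (B2) follow from Lemma \ref{floq}.

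Put $F_x=\bigl(V(\xi_x+\lambda_*),V(\xi_x-\lambda_*)\bigr)$ and $\rho_j=\rho_{\alpha_j}$. By Lemma \ref{floq},
\begin{equation}\label{diag}
L_j^\circ(x)F_x\ \text{ is a scalar multiple of }\ F_{x+e_j}\operatorname{diag}(1,\rho_j)
\end{equation}
away from $0$, $t$ and the $\alpha_j$. There each $\rho_j$ is finite and nonzero. Let $\widehat F_i$ be $F_{x(i)}$ with its columns normalised to unit length. By \eqref{detV} we have $\|\widehat F_i^{-1}\|\lesssim1$. Moreover
\[
T^\circ_{i,m}=\widehat F_i\operatorname{diag}(\delta^+,\delta^-)\widehat F_m^{-1}.
\]
The number of steps in direction $j$ between $m$ and $i$ is $(i-m)P_j/p+O(1)$. Using the size of $\|V\|$, we find that $|\delta^-/\delta^+|$ lies, locally uniformly in $\lambda$, between two positive multiples of $e^{-g(i-m)}$, where
\begin{equation}\label{g}
g=-\frac1p\sum_{j=1}^NP_j\Bigl(\log|\rho_j|-\frac{4\Im\alpha_{j*}\,\Im\lambda_*}{\pi\Im\tau_*}\Bigr).
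\end{equation}

By \eqref{def*}, adding $\pi$ or $\frac{\pi\tau}2$ to $\lambda$ adds $\pi$ or $\frac{\pi\tau_*}2$ to $\lambda_*$. By \eqref{V} the lines spanned by the columns of $F_x$ are then transformed by $\sigma_3$ or $\sigma_1$. Since $g$ measures the relative growth along these two lines, $|g|$ is a well-defined function on $\bT$.

As $\lambda$ tends to $0$ or $t$ we may take $\lambda_*\to0$, and then $|\rho_j|\to1$ by \eqref{rho}. At $\lambda=\alpha_j$ the matrix $L^\circ_j$ has rank one, so exactly one of $c_{\alpha_j}(\pm\lambda_*)$ vanishes, while the other $\rho_k$ remain finite and nonzero. Thus $|g|$ is a continuous map $\bT\to[0,\infty]$, equal to $0$ at $0$ and $t$, and equal to $\infty$ exactly at the $\alpha_j$.

Let $\Omega=\{|g|>0\}$. On $\Omega$ choose the sign of $\lambda_*$ so that $g>0$, and let $\Pi_x$ be the projection onto the first column of $F_x$ along the second. It is holomorphic and equivariant. Property (B1) holds because $g=+\infty$ at $\alpha_j$ means $c_{\alpha_j}(\lambda_*)\neq0$. On compact sets which avoid $t$ and the $\alpha_j$, the diagonal form of $T^\circ_{i,m}$ gives (B3), and gives (B4) with $U=\{|g|<\kappa'\}$. The products of norms in (B3) and (B4) are subharmonic, so the estimates extend to $\alpha_j$ and $t$ from small circles around these points.
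\end{proof}

By \eqref{diag}, the evolution \eqref{Rx} on the seed takes the explicit form
\begin{equation}\label{pw}
R_x(\lambda)=R(\lambda)\prod_{j=1}^N\rho_j(\lambda)^{-x_j}\cdot F_x\begin{pmatrix}0&1\\0&0\end{pmatrix}F_x^{-1},
\end{equation}
where the scalar $R$ is independent of $x$. The factors \eqref{rho} are the elliptic counterparts of the rational plane-wave factors of \cite{b1}.

The seed extends to any further directions whose parameters differ from $t$ in $\bT$. Replacing $\alpha_{j*}$ by $-\alpha_{j*}$ inverts $\rho_j$, so the sign can be chosen to satisfy (B1). Proposition \ref{trans} therefore applies, for almost every $\xi_0$, on all translates of $\Gamma$.

\subsection{Periodic Solutions}

Let $u^\circ$ be a regular solution with $u^\circ_{x+P}=u^\circ_x$, whose restriction to $\Gamma$ is nondegenerate. Here $p$ may be any period of the staircase. Let $\mu_1,\mu_2$ be the eigenvalues of the monodromy matrix $\cM_x=T^\circ(x+P,x)$, with $|\mu_1|\ge|\mu_2|$, and put $g=p^{-1}\log|\mu_1/\mu_2|$.

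\begin{proposition}
The value $g(0)$ is finite, and $u^\circ$ is a background with threshold $\kappa=g(0)$.
\end{proposition}
\begin{proof}
By Lemma \ref{zc}, $L_j^\circ(x)\cM_x=\pm\cM_{x+e_j}L_j^\circ(x)$. Hence $\mu_1/\mu_2+\mu_2/\mu_1=\tr\cM_x^2/\det\cM_x$ is an elliptic function independent of $x$, and $g:\bT\to[0,\infty]$ is continuous.

The product of two consecutive Lax matrices vanishes at $0$. So $\cM_x^2$ vanishes there to order at least $p$, which is the order of $\det\cM_x$, and $g(0)<\infty$. At $\alpha_j$ the matrix $\cM_0$ is singular and has nonzero square, so $g(\alpha_j)=\infty$.

Let $\Omega=\{g>\kappa\}$, and let $\Pi_x$ be the spectral projection of $\cM_x$ for $\mu_1$. We can write $\cM_x$ as a product whose rightmost factor is $L_j^\circ(x)$. Since $\cM_x\Pi_x\ne0$, this gives (B1), while (B2) is clear. Finally, $T^\circ_{i,m}$ is a power of a monodromy matrix multiplied by fewer than $p$ Lax matrices. The spectral decomposition gives (B3). The bounds $\|\cM_x^n\|\le cn|\mu_1|^n$ and $\|\cM_x^{-n}\|\le cn|\mu_2|^{-n}$ for $n\geq1$ give (B4) with $U=\{g<\kappa'\}$.
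\end{proof}

\section{Discrete Eigenvalues and Reflectionless Data}\label{sec:refl}

\subsection{Limits at Both Ends}

Let the background be the seed. Suppose that an admissible initial condition also converges exponentially as $i\to+\infty$ to a seed with the same $t$ and $\alpha_{j*}$. Its phase may be different, but should satisfy the hypothesis of Proposition \ref{seed} at that end.

Reversing the staircase replaces $L_i$ by $\pm\adj L_i$ and $g$ by $-g$, so it preserves $\Omega$. Proposition \ref{jost}(a) then gives a second Jost solution, whose image is a line $W_i$ depending holomorphically on $\lambda\in\Omega$. Away from the $\alpha_j$ we have $L_iW_i=W_{i+1}$. By \eqref{imJ}, $W_i(\alpha_j)=\ker T_{n,i}(\alpha_j)$ for large $n$.

Call $\lambda\in\Omega$ an \emph{eigenvalue} if $W_i=\im J_i$ there. No $\alpha_j$ is an eigenvalue, by \eqref{imJ} and nondegeneracy, and the condition is independent of $i$. Each component of $\Omega$ contains some $\alpha_j$, since otherwise \eqref{g} would be a positive harmonic function on it with zero boundary values. The eigenvalues are therefore isolated in $\Omega$.

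Let $\widehat Y_i$ be the unique matrix of determinant one which satisfies $\widehat Y_i\Pi_i=J_i$ and maps $\ker\Pi_i$ to $W_i$. It is meromorphic on $\Omega$, with poles only at eigenvalues, and by uniqueness $L_i\widehat Y_i=\widehat Y_{i+1}L_i^\circ$. Write
\[
\widehat Y_i=Z_i(I+\widehat R_i)=Y_i(I+B_i),\qquad\text{so that}\qquad R_i=\widehat R_i-B_i .
\]
Then $\widehat R_x$ is given by \eqref{pw} with a single function $R$ for all $x\in\bZ^N$. This is the reflection coefficient in the usual sense. The section $B_x$ is meromorphic on $\Omega$. Its principal parts at the eigenvalues are the norming constants, and they evolve by the same plane-wave factors.

Choose $C$ to avoid the eigenvalues, and let $\lambda_1,\dots,\lambda_d$ be those in $D$. Since $\Phi=\chi_x^+\Pi_x$ is holomorphic in $D$, the residue theorem turns \eqref{fred} into
\[
\Phi(\lambda)=c\,\Pi_x(\lambda)+\sum_{k=1}^d\Res_{\mu=\lambda_k}\cC(\lambda,\mu)[\Phi B_x]\,\Pi_x(\lambda)-\frac1{2\pi\ii}\oint_C\cC(\lambda,\mu)[\Phi\widehat R_x]\,\Pi_x(\lambda)\,d\mu .
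\]
This is the Q4 analogue of the singular integral equation of \cite{b1}, and the poles may have any order.

\subsection{Reflectionless Data}

On any background, call $\sr$ \emph{reflectionless} if each $\sr_x$ is represented by a meromorphic section on $\Omega$ whose poles lie in a fixed finite set containing no $\alpha_j$. All the integrals are then sums of residues, and \eqref{fred} is a finite linear system.

Consider one simple pole $\lambda_1$, with residue $\nu_x$. By \eqref{evol}, $\nu_x=T^\circ(x,0)\nu_0T^\circ(x,0)^{-1}$, evaluated at $\lambda_1$. Put
\[
c_x=1+\tr\bigl(\nu_x\Pi_x'(\lambda_1)\bigr),\qquad\nu_{x,k}=\tfrac12\tr(\sigma_k\nu_x).
\]
We claim that \eqref{rh} is solved by
\[
\chi_x^-=c_xI-\sum_{k=1}^3w_k(\lambda-\lambda_1)\nu_{x,k}\sigma_k=-\frac{\nu_x}{\lambda-\lambda_1}+c_xI+O(\lambda-\lambda_1).
\]
Indeed, if $R^{[0]}$ is the constant term of $R_x$ at $\lambda_1$, then $R_x=\Pi_xR_x$ gives $\nu_xR^{[0]}=\nu_x\Pi_x'\nu_x=(c_x-1)\nu_x$. Together with $\nu_x^2=0$, this shows that $\chi^-_x(I+R_x)$ has no pole.

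Since $\sum_k\nu_{x,k}^2=-\det\nu_x=0$, the determinant of $\chi_x^-$ is $c_x^2+\sum_k\wp_k\nu_{x,k}^2$. Wherever this is nonzero we obtain the solution
\[
u_x=\Bigl(c_xI+\sum_{k=1}^3w_k(\lambda_1)\,\nu_{x,k}\,\sigma_k\Bigr)u_x^\circ .
\]
On the seed, every term is explicit by \eqref{rho} and \eqref{pw}.

\section{Conclusion}

We have given an inverse scattering transform for Q4, the case left open in \cite{b1}. The initial condition on a multidimensional staircase is mapped injectively into a linear space, and the dependence on all the lattice variables is through plane-wave factors. The solution is a M\"obius transformation of the background, with coefficients obtained from a Fredholm equation. The inverse problem fails to be solvable on a box only when the initial-value problem has no regular solution there, and on each line through the origin in the space of scattering data this happens for at most countably many points.

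On the seed, the hypotheses on the initial condition are nondegeneracy and exponential convergence, at any rate, at one end. The exponential rate is what allows the contour $C$ to be moved off the set $\Sigma$. We have not treated data with only power decay, as was done for real solutions of Q3$_\delta$ in \cite{b2}, nor have we carried out the degeneration of the transform to the lower ABS equations.

\begin{thebibliography}{99}
\bibitem{a} V. E. Adler, B\"acklund transformation for the Krichever--Novikov equation, \emph{Int. Math. Res. Not.} (1998), no. 1, 1--4.
\bibitem{abs} V. E. Adler, A. I. Bobenko and Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} \textbf{233} (2003), 513--543.
\bibitem{ahn} J. Atkinson, J. Hietarinta and F. Nijhoff, Seed and soliton solutions for Adler's lattice equation, \emph{J. Phys. A} \textbf{40} (2007), F1--F8; arXiv:nlin/0609044.
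\bibitem{an} J. Atkinson and F. Nijhoff, A constructive approach to the soliton solutions of integrable quadrilateral lattice equations, \emph{Comm. Math. Phys.} \textbf{299} (2010), 283--304.
\bibitem{b1} S. Butler, Multidimensional inverse scattering of integrable lattice equations, \emph{Nonlinearity} \textbf{25} (2012), 1613--1634.
\bibitem{b2} S. Butler, A discrete inverse scattering transform for Q3$_\delta$, arXiv:1210.1869.
\bibitem{bj} S. Butler and N. Joshi, An inverse scattering transform for the lattice potential KdV equation, \emph{Inverse Problems} \textbf{26} (2010), 115012.
\bibitem{ck} K. M. Case and M. Kac, A discrete version of the inverse scattering problem, \emph{J. Math. Phys.} \textbf{14} (1973), 594--603.
\bibitem{dip} H. Desiraju, A. R. Its and A. Prokhorov, Nonlinear steepest descent on a torus: a case study of the Landau--Lifshitz equation, arXiv:2405.17662.
\bibitem{f} H. Flaschka, On the Toda lattice. II. Inverse-scattering solution, \emph{Progr. Theoret. Phys.} \textbf{51} (1974), 703--716.
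\bibitem{fo} O. Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.
\bibitem{h} J. Hietarinta, Searching for CAC-maps, \emph{J. Nonlinear Math. Phys.} \textbf{12} (2005), suppl. 2, 223--230.
\bibitem{m} A. V. Mikhailov, The Landau--Lifschitz equation and the Riemann boundary problem on a torus, \emph{Phys. Lett. A} \textbf{92} (1982), 51--55.
\bibitem{n} F. W. Nijhoff, Lax pair for the Adler (lattice Krichever--Novikov) system, \emph{Phys. Lett. A} \textbf{297} (2002), 49--58.
\bibitem{r} Yu. L. Rodin, The Riemann boundary problem on Riemann surfaces and the inverse scattering problem for the Landau--Lifschitz equation, \emph{Physica D} \textbf{11} (1984), 90--108.
\bibitem{ry} A. Rybkin, The Hirota $\tau$-function and well-posedness of the KdV equation with an arbitrary step-like initial profile decaying on the right half line, arXiv:1012.0052.
\bibitem{s} E. K. Sklyanin, On complete integrability of the Landau--Lifshitz equation, LOMI preprint E-3-79, Leningrad, 1979.
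\bibitem{zs} V. E. Zakharov and A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, \emph{Funct. Anal. Appl.} \textbf{13} (1979), 166--174.
\end{thebibliography}

\end{document}
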